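\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\br}{\underline{\mathbf{r}}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\crk}{\mathrm{cr}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Hess}{\mathrm{Hess}}

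\title{Hessian ranks and wild forms beyond minimal border rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Micha\l{}ek and Ventura proved that a concise form of minimal border rank is wild if and only if its Hessian vanishes. We show that the rank of the Hessian matrix decides wildness for all concise forms of degree $d$ whose border rank exceeds the minimum by at most $(d-3)/2$, and we prove the corresponding criterion for every higher Hessian. The ranges are optimal: we determine exactly which values of the border rank and the Hessian rank force a form to be wild or tame. In particular, there are wild forms with the Strong Lefschetz Property in every degree $d\geq 3$. With no assumption on the border rank, we prove that the rank of one higher Hessian determines the smoothable rank up to a factor that depends only on the number of variables.
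\end{abstract}

\maketitle

\section{Introduction}

A form $F$ of border rank $\br(F)=r$ is a limit of sums of $r$ powers of linear forms. The corresponding sets of $r$ points have a limiting scheme, but $F$ need not lie in its span. It may even happen that no smoothable scheme of length $r$ spans $F$, so that the smoothable rank $\sr(F)$ exceeds $\br(F)$. Buczy\'nska and Buczy\'nski \cite{bb15} found the first such form and called it {\it wild}. Forms that are not wild are {\it tame}. For instance, a form of degree $d$ and border rank at most $d+1$ is tame \cite{bgi,bb14}.

Huang, Micha\l{}ek and Ventura \cite[Theorems 3.5 and 4.9]{hmv} characterized the wild forms among those of minimal border rank. If $d\geq3$ and $F\in S^dV^*$ is concise with $\br(F)=\dim V$, then
\begin{equation}\label{hmv}
\Hess(F)=0\ \Longleftrightarrow\ \crk(F)>\br(F)\ \Longleftrightarrow\ F\text{ is wild},
\end{equation}
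where $\crk$ is the cactus rank. Related criteria for tensors of minimal border rank are in \cite{jlp,mv}, and for forms of minimal cactus rank in \cite{bjr}. For larger border rank, the closest work we know is that of Dias and Gondim \cite{dg}. They give sufficient conditions for wildness in terms of degenerate higher Hessians, for forms whose apolar ideal vanishes in low degrees.

The purpose of this article is to find out how far the hypothesis in \eqref{hmv} can be relaxed, and what remains true when it is dropped. Let $h_k(F)$ be the size of the $k$-th Hessian matrix of $F$, which is the rank of the $k$-th catalecticant. Let $\rho_k(F)$ be the rank of this Hessian matrix at a general point. Define the {\it excess} and the {\it corank}
\[
e_k=\br(F)-h_k(F)\geq0,\qquad \delta_k=h_k(F)-\rho_k(F)\geq 0.
\]
Our first result is the following criterion.

\begin{theoA}
Let $F$ be a form of degree $d$ and let $1\leq k<d/2$.
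\begin{enumerate}
\item[(i)] If $\delta_k>e_k$, then $F$ is wild, and $\crk(F)\geq\br(F)+\delta_k-e_k$.
\item[(ii)] If $\delta_k+e_k<d-2k$, then $F$ is tame.
\end{enumerate}
In particular, if $2e_k<d-2k$, then
\[
\delta_k>e_k\ \Longleftrightarrow\ \crk(F)>\br(F)\ \Longleftrightarrow\ F\text{ is wild}.
\]
\end{theoA}

The equivalence \eqref{hmv} is the case $k=1$, $e_1=0$. More generally, a concise form with $\br(F)\leq\dim V+(d-3)/2$ is wild if and only if its Hessian matrix has rank less than $2\dim V-\br(F)$. A non-vanishing Hessian implies tameness up to $\br(F)=\dim V+d-3$. Part (i) also follows from a bound of Derksen and Teitler \cite{dt}; what we add is part (ii). Its proof is short and does not use structure tensors of algebras.

The second result says that nothing can be concluded in any of the cases that Theorem A leaves out.

\begin{theoB}
Let $1\leq k<d/2$, and let $e,\delta\geq0$ be integers with $\delta\leq e$ and $\delta+e\geq d-2k$. For every sufficiently large $h$ there are a tame form and a wild form of degree $d$, both with
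\[
h_k=h,\qquad \rho_k=h-\delta,\qquad \br=h+e.
\]
The wild forms can be chosen so that $\crk-\br$ tends to infinity with $h$.
\end{theoB}

Taking $\delta=e$ shows that the range $2e_k<d-2k$ is optimal for every $d$ and $k$. Taking $k=1$ and $\delta=0$ shows the same for the bound $\dim V+d-3$. The proof rests on a lower bound for the cactus rank that applies even when all Hessians are nonzero. For example, the cubic
\[
\sum_{j=1}^N(u_0+ju_1)z_j^2,\qquad N\geq36,
\]
is wild and has non-vanishing Hessian.

Thus no exact criterion in terms of these numbers holds for all forms. An approximate one does.

\begin{theoC}
Let $F$ be any form of degree $d\geq3$ in $n+1\geq3$ variables, and let $k=\lceil d/(n+1)\rceil$. Then
\[
\rho_k(F)\leq h_k(F)\leq\br(F)\leq\sr(F)\leq(n+3)^{2n}\,h_k(F)\leq(n+3)^{3n}\,\rho_k(F).
\]
\end{theoC}

The first three inequalities are standard. The point of the last two is that the constants do not depend on $d$. In a fixed number of variables, the ratio $\sr/\br$ is therefore bounded over all wild forms of all degrees, and a single catalecticant computes the border rank up to a bounded factor. We do not determine the best constants. The one comparing $\sr$ with $h_k$ is at least $2^n/(n+1)$.

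\vspace{2mm}
\noindent{\bf Structure of the paper.}
\vspace{1mm}

Notation and standard facts are collected in \S\ref{prelim}. In \S\ref{wildness} we prove Theorem A, relate it to the Lefschetz properties, and compute the cactus and smoothable ranks of the two series of wild forms of \cite{hmv}. In \S\ref{series} we introduce a new series of wild forms, which is used in \S\ref{optimal} to prove Theorem B. Theorem C is proved in \S\ref{arbitrary}, which depends only on \S\ref{prelim}.

\section{Preliminaries}\label{prelim}

The ground field is $\CC$. Let $\dim V=n+1$, $S=S^\bullet V^*$ and $T=S^\bullet V$, where $T$ acts on $S$ by differentiation. The points of $\PP^n=\mathrm{Proj}\,T$ are the linear forms $L\in S_1$ up to scale, and
\[
p\circ L^d=\frac{d!}{(d-i)!}\,p(L)\,L^{d-i}\qquad\text{for }p\in T_i,\ i\leq d.
\]
For a nonzero $F\in S_d$, let $\Ann(F)\subset T$ be its annihilator. Set $A=T/\Ann(F)$ and $h_i=h_i(F)=\dim A_i$. The pairings $A_i\times A_{d-i}\rightarrow A_d\cong\CC$ are perfect. The form is {\it concise} if $h_1=\dim V$.

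A finite scheme $Z\subset\PP^n$ with saturated ideal $\II_Z$ is {\it apolar} to $F$ if $\II_Z\subset\Ann(F)$. It is enough to check this inclusion in degree $d$. The Hilbert function $h_Z(i)=\dim(T/\II_Z)_i$ increases strictly until it reaches the length of $Z$, and is constant from then on \cite[Theorem 1.69]{ik}. A general $\ell\in T_1$ is a nonzerodivisor on $T/\II_Z$.

\begin{definition}[{\bf Ranks}]
The {\it border rank} $\br(F)$ is the least $r$ such that $F$ is a limit of sums of $r$ powers $L^d$. The {\it cactus rank} $\crk(F)$ is the least length of a finite scheme apolar to $F$. The {\it smoothable rank} $\sr(F)$ is the least length of a smoothable one. The form is {\it wild} if $\sr(F)>\br(F)$, and {\it tame} otherwise.
\end{definition}

For all $i$ one has $h_i\leq\br(F)\leq\sr(F)$ and $h_i\leq\crk(F)\leq\sr(F)$; see \cite{bb15}.

\begin{definition}[{\bf Hessian ranks}]
For $0\leq i\leq j\leq d$, let $\rho_{i,j}$ be the rank of $\ell^{j-i}\colon A_i\rightarrow A_j$ for general $\ell\in T_1$. For $2k\leq d$, set $\rho_k=\rho_k(F)=\rho_{k,d-k}$.
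\end{definition}

Thus $\rho_k$ is the generic rank of the {\it $k$-th Hessian form}
\[
(p,q)\longmapsto \ell^{d-2k}pq\circ F,\qquad p,q\in A_k.
\]
Up to the factor $(d-2k)!$, its Gram matrix in a basis $\{p_a\}$ is the $k$-th Hessian matrix $(p_ap_b\circ F)$ evaluated at $\ell$. The determinant of the latter matrix is denoted $\Hess^k(F)$. So $\Hess^k(F)\neq0$ if and only if $\delta_k=0$.

The algebra $A$ has the {\it Weak Lefschetz Property} (WLP) if $\rho_{i,i+1}=\min(h_i,h_{i+1})$ for all $i$. It has the {\it Strong Lefschetz Property} (SLP) if $\rho_k=h_k$ for all $k\leq d/2$; see \cite{mw}. The last condition is automatic for $k=0$ and $k=d/2$. If $F$ is a monomial, then $A$ has SLP \cite{stanley}.

We write $F\oplus G$ for a sum of forms of degree $d$ in disjoint sets of variables. For $1\leq k<d/2$, the $k$-th Hessian form of $F\oplus G$ is the orthogonal sum of those of $F$ and $G$. Hence $h_k$ and $\rho_k$ are additive. The ranks $\br$ and $\sr$ are subadditive.

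\section{Wildness}\label{wildness}

Theorem A comes from two inequalities. The first is a graded variant of \cite[Theorem 3.1]{dt}, and has the same proof.

\begin{proposition}\label{lower}
For every form $F$ and $0\leq i\leq j\leq d$, one has $\crk(F)\geq h_i+h_j-\rho_{i,j}$.
\end{proposition}

\begin{proof}
Let $Z$ be apolar to $F$ of length $\crk(F)$, and let $\ell$ be general. The map $\ell^{j-i}\colon(T/\II_Z)_i\rightarrow(T/\II_Z)_j$ is injective, and its cokernel surjects onto the cokernel of $\ell^{j-i}\colon A_i\rightarrow A_j$. Therefore
\[
h_j-\rho_{i,j}\leq h_Z(j)-h_Z(i)\leq\crk(F)-h_i.\qedhere
\]
\end{proof}

The second compares the limit of the ideals of a border rank decomposition, as in border apolarity \cite{bb21}, with the ideal of its limiting scheme. The observation that $h_Z(d)=r$ implies tameness is the one used in \cite{bgi,bb14}.

\begin{proposition}\label{upper}
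If $F$ is wild, then $\br(F)\geq\rho_{i,j}+j-i$ for all $0\leq i\leq j\leq d$.
\end{proposition}

\begin{proof}
Let $r=\br(F)$. Write $F=\lim F_m$, where $F_m$ is apolar to a set $Z_m$ of $r$ distinct points. After passing to a subsequence, $Z_m$ converges in the Hilbert scheme to a smoothable scheme $Z$ of length $r$. We may also assume that, for each $a\leq d$, the spaces $(\II_{Z_m})_a$ have constant dimension and converge to a subspace $\JJ_a\subset T_a$. Taking limits gives
\[
\dim T_a/\JJ_a\leq r,\qquad \JJ_a\subset\Ann(F)\cap\II_Z,\qquad T_1\JJ_a\subset\JJ_{a+1}\quad(a<d).
\]

If $h_Z(d)=r$, then $(\II_Z)_d=\JJ_d\subset\Ann(F)$, so $Z$ is apolar to $F$ and $F$ is tame. Hence $h_Z(d)<r$. It follows that $h_Z$ is strictly increasing on $\{0,\ldots,d\}$, and so $h_Z(j)-h_Z(i)\geq j-i$.

For $\ell\in T_1$, consider $\ell^{j-i}\colon T_i/\JJ_i\rightarrow T_j/\JJ_j$. Its cokernel surjects onto that of the induced map $(T/\II_Z)_i\rightarrow(T/\II_Z)_j$, and so has dimension at least $j-i$. Thus its rank is at most $r-(j-i)$. The same bound holds for the induced map $A_i\rightarrow A_j$.
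\end{proof}

\begin{proof}[Proof of Theorem A]
Take $(i,j)=(k,d-k)$. Proposition \ref{lower} gives
\[
\crk(F)\geq h_k+\delta_k=\br(F)+\delta_k-e_k,
\]
which proves (i). If $F$ is wild, Proposition \ref{upper} gives $\delta_k+e_k=\br(F)-\rho_k\geq d-2k$, which proves (ii). If $2e_k<d-2k$ and $\delta_k\leq e_k$, then (ii) applies. Together with (i) and $\crk\leq\sr$, this gives the equivalences.
\end{proof}

In \cite{hmv}, wildness in minimal border rank is shown to imply the failure of SLP, and the converse is stated for $d=3,4$. The converse holds in all degrees, and more is true.

\begin{corollary}\label{lefschetz}
Suppose $\br(F)=h_k(F)$ for some $1\leq k<d/2$. Then
\[
F\text{ is tame}\ \Longleftrightarrow\ \Hess^k(F)\neq0\ \Longleftrightarrow\ A\text{ has {\rm WLP}}.
\]
For $k=1$ these conditions are also equivalent to {\rm SLP}. If they fail, then $\delta_k\geq d-2k$ and $\crk(F)\geq\br(F)+d-2k$.
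\end{corollary}

\begin{proof}
The first equivalence and the last sentence are Theorem A with $e_k=0$. Let $r=\br(F)$, so that $h_k=h_{d-k}=r\geq h_i$ for all $i$.

Suppose $\Hess^k(F)\neq0$ and let $\ell$ be general. Then $\ell\colon A_i\rightarrow A_{i+1}$ is bijective for $k\leq i<d-k$. For $k=1$ this gives SLP. The map is injective for $i<k$, since a nonzero element of $A_i$ has a nonzero multiple in $A_k$. By duality it is surjective for $i\geq d-k$. So $A$ has WLP.

Conversely, WLP makes the Hilbert function unimodal. Then $h_{k+1}=r$ and $\rho_{k,k+1}=r$, and $F$ is tame by Proposition \ref{upper}.
\end{proof}

\begin{example}
The two series of concise wild forms in \cite[\S6 and \S7]{hmv} are
\[
G_d=\sum_{i=0}^{d-1}v_iu_0^iu_1^{d-1-i},\qquad
F_{3m+1}=\sum_{i=0}^mx_{3i}x_{3i+1}^2+\sum_{i=0}^{m-1}x_{3i+2}x_{3i+1}x_{3i+4}.
\]
The bounds given there are $d+2<\crk\leq\sr\leq2d$ and $3m+2<\crk\leq\sr\leq6m$. In fact
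\[
\crk(G_d)=\sr(G_d)=2d,\qquad\crk(F_{3m+1})=\sr(F_{3m+1})=4m+2.
\]
Indeed, the forms are jointly linear in all but $2$, respectively $m+1$, of their variables. So $\rho_1\leq4$, respectively $\rho_1\leq2m+2$, and Proposition \ref{lower} gives the lower bounds. The cubic $F_{3m+1}$ is a combination, with linear coefficients, of the $2m+1$ squares $x_{3i+1}^2$ and $(x_{3i+1}+x_{3i+4})^2$. It is therefore apolar to a disjoint union of $2m+1$ schemes of length two.
\end{example}

\section{An infinite series of wild forms}\label{series}

Fix $1\leq k<d/2$ and put $L_j=u_0+ju_1$. For $N>d$ and $0\leq m\leq d-k+1$, define
\[
W_{m,N}=\sum_{a=1}^mv_aL_a^{d-1}+\sum_{j=1}^Nz_j^{k+1}L_j^{d-k-1}.
\]
Let $\alpha,\beta,\nu_a,\zeta_j\in T_1$ be dual to the variables $u_0,u_1,v_a,z_j$.

\begin{lemma}\label{borderW}
One has $\br(W_{m,N})\leq kN+d+2$.
\end{lemma}

\begin{proof}
First, every $R\in S_1\cdot\CC[u_0,u_1]_{d-1}$ has border rank at most $d+2$. This is the argument of \cite[Proposition 2.6]{bb15} and \cite[\S6]{hmv}. There is a relation $\sum_{i=1}^{d+2}\lambda_iL_i^d=0$ with all $\lambda_i\neq0$, and we may write $R=\sum_i\lambda_iw_iL_i^{d-1}$ with $w_i\in S_1$. Then
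\[
R=\lim_{t\rightarrow0}\frac1{d\,t}\sum_{i=1}^{d+2}\lambda_i(L_i+tw_i)^d.
\]

Next, use the identity
\[
\sum_{\omega^k=1}\omega^{-1}(L_j+t\omega z_j)^d=k\sum_{b\equiv1\ (\mathrm{mod}\ k)}\binom db\,t^bz_j^bL_j^{d-b}.
\]
The terms on the right with $b<k+1$ have $b\leq1$, so they are divisible by $L_j^{d-1}$. Dividing by $k\binom d{k+1}t^{k+1}$ and summing over $j$, we obtain $W_{m,N}=\lim_{t\rightarrow0}(P_t+R_t)$. Here $P_t$ is a sum of $kN$ powers and $R_t\in S_1\cdot\CC[u_0,u_1]_{d-1}$. For each $t\neq0$, the form $P_t+R_t$ has border rank at most $kN+d+2$, and hence so does the limit.
\end{proof}

\begin{lemma}\label{hessW}
One has $h_k(W_{m,N})=kN+k+1+m$. Moreover:
\begin{enumerate}
\item[(i)] if $m\geq k+1$, then $\rho_k(W_{m,N})=kN+2k+2$;
\item[(ii)] $\Hess^i(W_{0,N})\neq0$ for all $1\leq i\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\nu_a\nu_{a'}$, $\nu_a\zeta_j$, $\zeta_j\zeta_{j'}$ (for $j\neq j'$), $(\beta-a\alpha)\nu_a$ and $(\beta-j\alpha)\zeta_j$ annihilate $W_{m,N}$. So, for $1\leq i\leq k$, the space $A_i$ is spanned by the images of
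\[
U=\CC[\alpha,\beta]_i,\qquad U'=\langle\nu_a\alpha^{i-1}:a\leq m\rangle,\qquad X_j=\langle\zeta_j^b\alpha^{i-b}:1\leq b\leq i\rangle\quad(j\leq N).
\]
Let $i=k$ and apply these operators to $W_{m,N}$. Up to nonzero scalars, the basis of $U'$ gives the forms $L_a^{d-k}$, which are independent because $m\leq d-k+1$. The basis of $X_j$ gives $z_j^{k+1-b}L_j^{d-2k-1+b}$, of degrees $1,\ldots,k$ in $z_j$. A nonzero $p\in U$ gives a form whose part of degree $k+1$ in the $z_j$ is a nonzero multiple of $\sum_jp(L_j)z_j^{k+1}L_j^{d-2k-1}\neq0$. This proves the formula for $h_k$.

Now consider the $i$-th Hessian form at a general $\ell$, pulled back to $U\oplus U'\oplus\bigoplus_jX_j$. The spaces $X_j$ are orthogonal to each other and to $U'$. On $X_j$ we get, up to a scalar, the $(i-1)$-th Hessian form of the binary monomial $z_j^{k-1}L_j^{d-k-1}$. Both exponents are at least $i-1$, so it is nondegenerate by SLP for monomials. Splitting off all the $X_j$ leaves a form on $U\oplus U'$ with matrix
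\[
\begin{pmatrix}\Theta&\Xi\\ \Xi^{t}&0\end{pmatrix},\qquad \Xi(p,\nu_a\alpha^{i-1})=(d-1)!\,\ell(L_a)^{d-2i}\,p(L_a).
\]
If $i=k$ and $m\geq k+1$, then $\Xi$ has rank $k+1=\dim U$, and this matrix has rank $2k+2$. This proves (i).

Let $m=0$. An operator $p\in U$ acts on the $j$-th summand of $W_{0,N}$ as $p(L_j)\alpha^i$. Hence
\[
\Theta(p,q)=\sum_jc_j\,p(L_j)\,q(L_j),
\]
where $c_j$ is the Schur complement of $X_j$ in the $i$-th Hessian form of $z_j^{k+1}L_j^{d-k-1}$ on $\CC\alpha^i\oplus X_j$. That form is nondegenerate, since both exponents are at least $i$. By homogeneity, $c_j$ is a nonzero constant times $\ell(z_j)^{k+1}\ell(L_j)^{d-k-1-2i}$. The $\ell(z_j)$ are independent coordinates of $\ell$, so $(c_j)$ is a general point of $\CC^N$. As $N\geq i+1$, the form $\Theta$ is nondegenerate. This proves (ii).
\end{proof}

The next bound is the main tool of this section. If an apolar scheme is short, then the products $\zeta_j^{k+1}$ span a small subspace of its coordinate ring. This produces a polynomial of low degree that vanishes at too many of the points $L_j$.

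\begin{proposition}\label{sqrt}
Let $F=W_{m,N}\oplus G$, where $G$ is any form of degree $d$, possibly zero. Then
\[
\crk(F)>h_{k+1}(F)+\sqrt N-d\geq\rho_k(F)+\sqrt N-d.
\]
\end{proposition}

\begin{proof}
The second inequality holds because $\ell^{d-2k}\colon A_k\rightarrow A_{d-k}$ factors through $A_{k+1}$.

Let $Z$ be apolar to $F$ of length $\crk(F)$. Choose a general $\ell\in T_1$. It vanishes at no point of $Z$ and at no $L_j$, and the numbers $a_j=\beta(L_j)/\ell(L_j)$ are distinct. Let
\[
\pi\colon T\longrightarrow R=T/(\II_Z+(\ell-1))
\]
be the quotient map onto the affine coordinate ring of $Z$. Its kernel on $T_i$ is $(\II_Z)_i$. So there is a linear function $\epsilon\colon R\rightarrow\CC$ with $\epsilon(\pi(p))=p\circ F$ for all $p\in T_d$. Set
\[
Y=\{p\in T_{k+1}\ |\ p\circ F\in\CC[u_0,u_1]\},\qquad g=\dim\pi(Y).
\]
The subspace $\Ann(F)_{k+1}$ has codimension at most $d-k$ in $Y$. Its image in $R$ has dimension $h_Z(k+1)-h_{k+1}(F)$. Hence
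\begin{equation}\label{gbound}
g\leq\crk(F)-h_{k+1}(F)+d-k.
\end{equation}

Let $X=\langle\zeta_1^k,\ldots,\zeta_N^k\rangle\subset T_k$, and define $D\colon X\rightarrow X$ by $D\zeta_j^k=a_j\zeta_j^k$. We have
\[
\zeta_j^k\circ F=(k+1)!\,z_jL_j^{d-k-1},\qquad(\beta-a_j\ell)\circ L_j=0.
\]
It follows that $\zeta_jx\in Y$ and $\beta x-\ell Dx\in Y$ for all $x\in X$ and all $j$. Put $b=\pi(\beta)$. The linear map $x\mapsto b\,\pi(x)-\pi(Dx)$ takes values in $\pi(Y)$, so its kernel $K$ has codimension at most $g$ in $X$. Therefore
\[
K'=\{x\in X\ |\ D^ix\in K\text{ for }0\leq i<g\}
\]
has dimension at least $N-g^2$. By induction on $i$, we have $b^i\pi(x)=\pi(D^ix)$ for $x\in K'$ and $0\leq i\leq g$.

The $g+1$ linear functions $y\mapsto\epsilon(b^iy)$, $0\leq i\leq g$, are dependent on $\pi(Y)$. So there is a nonzero polynomial $\varphi$ of degree at most $g$ with $\epsilon(\varphi(b)\pi(Y))=0$. For $x=\sum_jx_j\zeta_j^k\in K'$ and every $j$, we obtain
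\begin{align*}
0=\epsilon\big(\varphi(b)\pi(\zeta_jx)\big)&=\big(\ell^{d-k-1}\zeta_j\cdot\varphi(D)x\big)\circ F\\
&=(k+1)!\,(d-k-1)!\,\ell(L_j)^{d-k-1}\,\varphi(a_j)\,x_j.
\end{align*}
Thus $x_j=0$ unless $a_j$ is a root of $\varphi$, and so $\dim K'\leq g$. We conclude that $N\leq g^2+g<(g+1)^2$. Together with \eqref{gbound} and $k\geq1$, this is the first inequality.
\end{proof}

\begin{corollary}\label{slp}
For $d\geq3$ and $N\geq4d^2$, the form
\[
\sum_{j=1}^Nz_j^{\lceil d/2\rceil}(u_0+ju_1)^{\lfloor d/2\rfloor}
\]
is wild, and its apolar algebra has {\rm SLP}.
\end{corollary}

\begin{proof}
This is $W_{0,N}$ for $k=\lfloor(d-1)/2\rfloor$. Lemma \ref{hessW} gives SLP and $\rho_k=kN+k+1$. By Proposition \ref{sqrt} and Lemma \ref{borderW}, $\crk>kN+k+1+d\geq\br$.
\end{proof}

\begin{remark}
Corollary \ref{lefschetz} does not extend to the middle degree. Let $d=2k+2$. The derivatives of order $k+1$ of $W_{0,N}$ are spanned by the $L_j^{k+1}$, the $z_j^bL_j^{k+1-b}$ with $1\leq b\leq k$, and the sums $\sum_jp(L_j)z_j^{k+1}$ with $p\in\CC[\alpha,\beta]_{k+1}$. So $h_{d/2}=kN+d+2$, which equals the border rank by Lemma \ref{borderW}. Yet the form has SLP and is wild for $N\geq4d^2$.
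\end{remark}

\begin{remark}
In minimal border rank the Hessian detects wildness, but its corank does not bound the gap. For $k=1$, the form $W_{d,N}$ is concise of minimal border rank $N+d+2$. Its corank is $d-2$, the least possible for a wild form of minimal border rank, while $\crk-\br>\sqrt N-2d+2$.
\end{remark}

\section{Tame and wild forms with the same Hessian rank}\label{optimal}

Keep $1\leq k<d/2$ and let $s=\binom{k+2}2+1$. Let $M_1,\ldots,M_s$ be general linear forms in three variables, and let $w_1,\ldots,w_s$ be new variables. Define
\[
P=\sum_{i=1}^sw_iM_i^{d-1},\qquad Q=\sum_{i=1}^sM_i^d,\qquad Q'=Q-M_s^d,\qquad\Sigma_c=x_1^d+\cdots+x_c^d.
\]

\begin{lemma}\label{blocks}
Both $Q$ and $Q'$ have $h_k=\rho_k=s-1$, while $h_k(P)=2s-1$ and $\rho_k(P)=2s-2$. The form $P^{\oplus a}\oplus Q^{\oplus b}\oplus\Sigma_c$ is tame, of border rank $2sa+sb+c$.
\end{lemma}

\begin{proof}
Let $T'$ be the ring dual to the three variables. Any $s-1$ of the powers $M_i^k$ form a basis of the ternary forms of degree $k$. So the $M_i^k$ satisfy a unique linear relation, and all its coefficients are nonzero. For $j>k$ the powers $M_i^j$ are independent.

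The $k$-th Hessian form of $Q'$ on $T'_k$ is $d!\sum_{i<s}\ell(M_i)^{d-2k}p(M_i)q(M_i)$, which is nondegenerate. By openness the same holds for $Q$, since $M_s$ is general.

The derivatives of order $k$ of $P$ are spanned by the $s$ forms $M_i^{d-k}$ and by the forms $\sum_ip(M_i)w_iM_i^{d-1-k}$ with $p\in T'_k$. So $h_k(P)=2s-1$. Its Hessian form has the block shape in the proof of Lemma \ref{hessW}, with an off-diagonal block of rank $s-1=\dim T'_k$. So $\rho_k(P)=2s-2$.

Clearly $\sr(Q)\leq s$ and $\sr(P)\leq2s$. For the lower bound on the border rank we use a Koszul flattening, as in \cite{lo}. Given a form $G$ of degree $d$, an element $\ell\in T_1$ and a triple $y\in T_1^{\oplus3}$, define a bilinear form on $\CC^3\otimes T_k$ by
\[
\Phi_G(\xi\otimes p,\eta\otimes q)=\big(\ell^{d-2k-1}\det(y,\xi,\eta)\,pq\big)\circ G.
\]
Let $2\kappa(G)$ be its largest rank as $\ell$ and $y$ vary. The form $\Phi_G$ is linear in $G$ and has rank at most two for $G=L^d$. Hence $\kappa(G)\leq\br(G)$. Also $\kappa(x^d)=1$. Adding the choices of $\ell$ and $y$ for two summands shows that $\kappa(G\oplus G')\geq\kappa(G)+\kappa(G')$. It remains to prove $\kappa(Q)\geq s$ and $\kappa(P)\geq2s$.

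Take for $y$ a basis of $T'_1$, and take $\ell\in T'_1$ general. The plane $E_i=\CC^3/\langle y(M_i)\rangle$ carries the symplectic form $\omega_i=\ell(M_i)^{d-2k-1}\det(y(M_i),\cdot,\cdot)$. We claim that
\[
\mathrm{ev}\colon\CC^3\otimes T'_k\longrightarrow\bigoplus_{i=1}^sE_i,\qquad\xi\otimes p\longmapsto(p(M_i)\,\xi)_i,
\]
is surjective. If $(\varphi_i)\in\bigoplus E_i^*$ annihilates the image, then $\sum_i\varphi_i\otimes M_i^k=0$. So all the $\varphi_i$ are multiples, with nonzero coefficients, of one functional $\varphi$ on $\CC^3$. It vanishes on every $y(M_i)$, and hence $\varphi=0$. This proves the claim.

On $\CC^3\otimes T'_k$ we have $\Phi_Q=d!\,\mathrm{ev}^*(\bigoplus\omega_i)$, which has rank $2s$. For $\Phi_P$, both $\CC^3\otimes T'_k$ and $\CC^3\otimes\langle\partial_{w_i}\ell^{k-1}:i\leq s\rangle$ are isotropic. The pairing between them is
\[
\Phi_P(\xi\otimes p,\eta\otimes\partial_{w_i}\ell^{k-1})=(d-1)!\,\ell(M_i)^{k-1}\,\omega_i(p(M_i)\xi,\eta).
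\]
It has rank $2s$ by the claim, so $\Phi_P$ has rank at least $4s$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{blocks}, the form $P^{\oplus\delta}\oplus Q^{\oplus(e-\delta)}\oplus\Sigma_c$ is tame, with $e_k=e$ and $\delta_k=\delta$. Varying $c$ gives every large value of $h_k$.

For the wild form, fix an integer $\gamma\geq0$ and $N\geq(d+e+\delta+\gamma)^2$. Let $\delta'=\min(\delta,d-2k)$ and
\[
G=W_{k+1+\delta',\,N}\oplus P^{\oplus(\delta-\delta')}.
\]
By Lemmas \ref{borderW}, \ref{hessW} and \ref{blocks}, we have $\delta_k(G)=\delta$ and
\[
e_k(G)\leq(d-2k-\delta')+(\delta-\delta')=|d-2k-\delta|\leq e.
\]
The last inequality follows from the two hypotheses on $e$ and $\delta$.

Put $J=h_k(G)+e$. Given $h\geq h_k(G)+(s-1)J$, let $c=h-h_k(G)-(s-1)J$ and
\[
F_j=G\oplus Q^{\oplus j}\oplus(Q')^{\oplus(J-j)}\oplus\Sigma_c,\qquad0\leq j\leq J.
\]
All these forms have $h_k=h$ and $\rho_k=h-\delta$. Subadditivity gives $\br(F_0)\leq h+e$. Setting the variables of $G$ to zero and using Lemma \ref{blocks} gives $\br(F_J)\geq sJ+c=h+e$. Since $F_{j+1}$ is obtained from $F_j$ by adding one power, $\br(F_{j+1})\leq\br(F_j)+1$. Therefore $\br(F_j)=h+e$ for some $j$. For this $j$, Proposition \ref{sqrt} yields
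\[
\crk(F_j)>h-\delta+\sqrt N-d\geq\br(F_j)+\gamma.
\]
So $F_j$ is wild. As $\gamma$ was arbitrary, the last assertion follows too.
\end{proof}

For $k=1$, all the forms in this proof are concise in $h$ variables.

\section{Forms of arbitrary border rank}\label{arbitrary}

In this section $n\geq2$, $d\geq3$ and $k=\lceil d/(n+1)\rceil$. Thus
\[
(n+1)(k-1)<d\leq(n+1)k,\qquad2k\leq d.
\]
Assume for the moment that $\Ann(F)_k\neq0$. We show that $F$ is apolar to a thickening of the base locus of this linear system, and then cut the thickening down to a finite scheme.

Choose a birational morphism $\mu\colon Y\rightarrow\PP^n$, with $Y$ smooth and projective, that resolves the base locus of $\Ann(F)_k$. Let $H$ be the pullback of a hyperplane and $E_0$ the fixed divisor. After removing $E_0$, the system becomes a base point free subsystem of $|M|$, where $M=kH-E_0$. Set
\[
E=(n+1)E_0,\qquad D=(n+1)k+d+1,\qquad B=DH-E=(n+1)M+(d+1)H.
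\]
The system $|B|$ is base point free. Let $C$ be the intersection of $n-1$ general members of it. By Bertini's theorem, $C$ is a smooth curve and $\Gamma=C\cap E$ is a finite scheme of length $E\cdot B^{n-1}$.

We use the Kawamata--Viehweg vanishing theorem \cite[Theorem 4.3.1]{laz}: if $\Lambda$ is a nef and big divisor on $Y$, then $H^i(K_Y+\Lambda)=0$ for $i>0$, and $H^i(-\Lambda)=0$ for $i<n$.

The first lemma is a global form of Skoda's theorem. The argument is that of Ein and Lazarsfeld \cite{el}; see also \cite[\S9.6]{laz}.

\begin{lemma}\label{skoda}
If $p\in T_d$ and $\mu^*p$ vanishes on the scheme $E$, then $p\in\Ann(F)$.
\end{lemma}

\begin{proof}
Choose $f_0,\ldots,f_n\in\Ann(F)_k$ such that the induced sections $f_i'$ of $\OO_Y(M)$ have no common zero. Their Koszul complex is exact. Let $K=K_Y+(n+1)H$ be the relative canonical divisor, which is effective and exceptional. Twist the complex by
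\[
dH-E+K=K_Y+(n+1)M+aH,\qquad a=d-(n+1)(k-1)\geq1.
\]
Each term is then a sum of line bundles $\OO_Y(K_Y+jM+aH)$ with $0\leq j\leq n+1$. These have no higher cohomology, so the complex is exact on global sections.

The form $p$ gives a section of $\OO_Y(dH-E+K)$, which can therefore be written as $\sum f_i'g_i$ with
\[
g_i\in H^0\big((d-k)H-nE_0+K\big)\subset H^0\big((d-k)H+K\big)=T_{d-k}.
\]
Under these identifications $p=\sum f_ig_i$, which lies in $\Ann(F)$.
\end{proof}

\begin{lemma}\label{cut}
If $p\in T_d$ and $\mu^*p$ vanishes on $\Gamma$, then it vanishes on $E$.
\end{lemma}

\begin{proof}
The scheme $E$ is Cohen--Macaulay, so the Koszul complex of the $n-1$ equations of $C$ resolves the ideal sheaf of $\Gamma$ in $E$. To see that this sheaf has no sections after twisting by $dH$, it suffices to show that
\[
H^{j-1}\big(\OO_E(dH-jB)\big)=0\qquad\text{for }1\leq j\leq n-1.
\]
This group lies between $H^{j-1}(Y,dH-jB)$ and $H^j(Y,dH-jB-E)$ in a long exact sequence. Both vanish, because $j<n$ and the divisors
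\[
jB-dH=(j-1)B+(n+1)M+H,\qquad jB+E-dH=(j-1)B+(D-d)H
\]
are nef and big.
\end{proof}

\begin{proposition}\label{srbound}
One has $\sr(F)\leq E\cdot B^{n-1}\leq(2n+3)^n\,(k^n-M^n)$.
\end{proposition}

\begin{proof}
Since $\Gamma$ is a divisor on a smooth curve, it is the special fibre of a finite flat family $\mathcal G\subset C\times\Delta$ with reduced general fibre, over a smooth pointed curve $\Delta$. Let $\mathcal Z\subset\PP^n\times\Delta$ be the scheme-theoretic image of $\mathcal G$. Its structure sheaf is a subalgebra of the pushforward of $\OO_{\mathcal G}$. So $\mathcal Z$ is finite and flat over $\Delta$, of degree at most $E\cdot B^{n-1}$, with reduced general fibre. Its special fibre $Z$ is smoothable, and $\Gamma\rightarrow\PP^n$ factors through $Z$. By Lemmas \ref{cut} and \ref{skoda}, $(\II_Z)_d\subset\Ann(F)$. This proves the first inequality.

If $\Lambda$ and $\Lambda'$ are nef $\mathbb Q$-divisors and $\Lambda-\Lambda'$ is effective, then every term of
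\[
\Lambda^n-\Lambda'^n=\sum_{i=0}^{n-1}(\Lambda-\Lambda')\cdot\Lambda^i\cdot\Lambda'^{\,n-1-i}
\]
is nonnegative. Applied to $DH$ and $B$, this gives $E\cdot B^{n-1}\leq D^n-B^n$. Since $B-\frac DkM=\frac{d+1}kE_0$, it also gives $B^n\geq(D/k)^nM^n$. Hence $E\cdot B^{n-1}\leq(D/k)^n(k^n-M^n)$. Finally, $D\leq(2n+3)k$.
\end{proof}

The next estimate is a projective analogue of Lech's inequality \cite{lech} between multiplicity and colength.

\begin{lemma}\label{volume}
One has $k^n-M^n\leq(n+1)!\,h_k(F)$.
\end{lemma}

\begin{proof}
Taking partial sums of exponents identifies the monomials of $T_k$ with the lattice points of the simplex $\{k\geq t_1\geq\cdots\geq t_n\geq0\}$. The hyperplanes $t_i\in\ZZ$ and $t_i-t_j\in\ZZ$ cut it into $k^n$ unimodular simplices. Each lattice point is a vertex of at most $(n+1)!$ of them.

Fix a monomial order. All but $h_k$ monomials of $T_k$ are leading monomials of elements of $\Ann(F)_k$. So at least $k^n-(n+1)!\,h_k$ of the simplices $\sigma$ have only leading monomials as vertices. For such a $\sigma$ and $m\geq1$, every lattice point of $m\sigma$ is a sum of $m$ vertices of $\sigma$. It is therefore the leading monomial of a product of $m$ elements of $\Ann(F)_k$. The span of these products embeds in $H^0(mM)$. Counting only the interior lattice points of each $m\sigma$, we get
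\[
\dim H^0(mM)\geq\big(k^n-(n+1)!\,h_k\big)\binom{m-1}n.
\]
As $M$ is nef, the left side equals $M^nm^n/n!+O(m^{n-1})$ \cite[Corollary 1.4.41]{laz}. Now let $m$ tend to infinity.
\end{proof}

The last lemma does not need the assumption $\Ann(F)_k\neq0$.

\begin{lemma}\label{average}
One has $h_k(F)\leq n^n\rho_k(F)$.
\end{lemma}

\begin{proof}
Fix a Hermitian product on $V$. It induces one on $T_{d-k}$, which is an irreducible representation of the unitary group. Let $\Pi$ be the orthogonal projector with kernel $\Ann(F)_{d-k}$. Its trace is $h_{d-k}=h_k$. For a unit vector $\ell\in V$, let $\Pi_\ell$ be the orthogonal projector onto $\ell^{d-2k}T_k$. Then
\[
\mathrm{tr}(\Pi\,\Pi_\ell)\leq\mathrm{rank}(\Pi\,\Pi_\ell)\leq\rho_k.
\]
By Schur's lemma, the average of $\Pi_\ell$ over the unit sphere is the scalar
\[
\frac{\dim T_k}{\dim T_{d-k}}=\prod_{i=1}^n\frac{k+i}{d-k+i}\geq n^{-n},
\]
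where we used $d-k\leq nk$. Averaging the first inequality gives $n^{-n}h_k\leq\rho_k$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By \S\ref{prelim} and Lemma \ref{average}, we only have to prove $\sr(F)\leq(n+3)^{2n}h_k$. If $\Ann(F)_k=0$, then, since $S_d$ has a basis of powers,
\[
\sr(F)\leq\binom{n+d}n\leq(n+1)^n\binom{n+k}n=(n+1)^nh_k.
\]
Otherwise, Proposition \ref{srbound} and Lemma \ref{volume} give $\sr(F)\leq(n+1)!\,(2n+3)^n\,h_k$. The inequality of arithmetic and geometric means gives $(n+1)!\leq((n+3)/2)^n$, and the bound follows.
\end{proof}

\begin{remark}
By a dimension count, a general form has border rank at least $\binom{n+d}n/(n+1)$. On the other hand, $h_i\leq\binom{n+\lfloor d/2\rfloor}n$ for all $i$. As $d$ grows, the ratio of these two numbers tends to $2^n/(n+1)$. So any bound for $\sr$ by a multiple of a catalecticant rank or of a Hessian rank, valid in all degrees, has a constant at least exponential in $n$.
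\end{remark}

\begin{question}
Is there an absolute constant $c$ such that $\sr(F)\leq c^n\max_ih_i(F)$ for all forms in $n+1$ variables? Is the ratio $\sr(F)/\br(F)$ bounded by a polynomial in $n$?
\end{question}

\end{document}
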